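\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\def\Br{{\rm Br}}
\def\SBr{{\rm SBr}}
\def\ddA{{\rm A}}
\def\ddB{{\rm B}}
\def\ddC{{\rm C}}
\def\ddF{{\rm F}}
\def\op{{\rm op}}
\def\tr{{\rm tr}}
\def\End{{\rm End}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\ca}{\mathord{\cap}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\begin{document}
\title{Brauer algebras of type C over a group\\ and their BMW deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
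\maketitle

\begin{abstract}
Cohen, Liu and Yu gave a presentation of type $\ddC_n$ for the algebra spanned
by the Brauer diagrams with a mirror symmetry. We extend their theorem to any
group of symmetries of the strands, over any commutative ring, without
inverting a loop parameter. We then ask whether these algebras deform to
Birman--Murakami--Wenzl algebras. For a finite group acting freely with at
least three orbits, and nondegenerate loop parameters, they do so exactly when
the group has odd order. The Brauer algebra of type $\ddC_n$ itself has no such
deformation for $n\ge3$.
\end{abstract}

\medskip\noindent
{\sc keywords:} Brauer algebra, BMW algebra, presentation, invariant diagram,
flat deformation, skein category, associative Yang--Baxter equation

\section{Introduction}
Folding a Coxeter diagram along a group of automorphisms yields a presentation
of the fixed part of the Coxeter group and, by Crisp \cite{Crisp}, of the Artin
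monoid. Cohen, Liu and Yu \cite[Theorem 1.1]{CLY} proved a counterpart for the
Brauer algebra on $2n$ strands: over $\Z[\delta^{\pm1}]$, the span of the
mirror symmetric diagrams is isomorphic to an algebra $\Br(\ddC_n)$ whose
relations can be read off from the Dynkin diagram $\ddC_n$. Other spherical
types were then treated by folding in \cite{CL,LiuF,LiuM}. The algebra
$\Br(\ddC_n)$ is cellularly stratified \cite{Bowman}, and its semisimple
specializations have recently been determined \cite{Km,LL}.

In this paper the mirror is replaced by an arbitrary group. To a group $\Gamma$
and a choice of loop parameters we attach an algebra $\Br(\ddC_n,\Gamma)$, given
by a presentation of type $\ddC_n$ in which only the node $0$ depends on
$\Gamma$ (Definition \ref{df:Br}), and a diagram algebra $\SBr(n,\Gamma)$
(Definition \ref{df:SBr}). For a finite group $G$ acting on a finite set $X$, we
write $\SBr(X,G)$ for the span of the $G$-invariant diagrams in the Brauer
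algebra with strands indexed by $X$ and loop parameter $\delta$.

\begin{thm}\label{thm:main}
Let $R$ be a commutative ring.
\begin{enumerate}[(i)]
\item For every group $\Gamma$, all loop parameters in $R$ and all $n\ge1$, the
map
$$\phi:\Br(\ddC_n,\Gamma)\longrightarrow\SBr(n,\Gamma)$$
of Lemma \ref{lm:phi} is an isomorphism. Thus $\Br(\ddC_n,\Gamma)$ is free over
$R$. If $\Gamma$ is finite and has $\iota$ involutions, the rank is $a_{2n}$,
where $a_0=1$, $a_1=\iota$ and
$$a_k=\iota\, a_{k-1}+(k-1)|\Gamma|\,a_{k-2}.$$
\item For every finite group $G$, finite $G$-set $X$ and $\delta\in R$,
$$\SBr(X,G)\cong\bigotimes_H\Br(\ddC_{n_H},N_G(H)/H).$$
Here $H$ runs over the point stabilizers up to conjugacy, $n_H$ is the number of
orbits isomorphic to $G/H$, and the factor at $H$ has the standard loop
parameters of $\delta^{[G:N_G(H)]}$.
\end{enumerate}
\end{thm}

\noindent The theorem of \cite{CLY} is the case $|\Gamma|=2$, with standard
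parameters and $\delta$ invertible. In closed form, the rank is
$$a_{2n}=\sum_{j=0}^n\frac{(2n)!}{2^j\,j!\,(2n-2j)!}\,|\Gamma|^j\,\iota^{2n-2j},$$
and its first values are as follows.

\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$\Gamma$&$\Z/2$&$\Z/3$&$\Z/4$&$(\Z/2)^2$&$S_3$\\ \hline
$a_2$&3&3&5&13&15\\
$a_4$&25&27&73&345&513\\
$a_6$&331&405&1741&13029&25839
\end{tabular}
\end{center}

Brauer algebras of simply laced type are specializations of
Birman--Murakami--Wenzl (BMW) algebras \cite{BW,Mu,CGW,CFW}. One would
therefore like Theorem \ref{thm:main} to be the classical limit of a statement
about BMW algebras of type $\ddC_n$. Our second theorem says when such algebras
exist. By a BMW deformation we mean a flat deformation over $\C[[h]]$ of the
chain of algebras of types $\ddC_1,\ldots,\ddC_n$, in which the nodes
$1,\ldots,n-1$ obey the BMW relations with $g_i-g_i^{-1}=m(1-f_i)$ and
nonadjacent nodes commute (Definition \ref{df:BMW}). Nothing is prescribed along
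the double bond. One of the loop parameters is a matrix $\lambda$ indexed by the
involutions of $\Gamma$; it is empty if $|\Gamma|$ is odd and equals $(\delta)$
for $\Br(\ddC_n)$.

\begin{thm}\label{thm:BMW}
Let $R=\C$ and $n\ge3$, let $\Gamma$ be finite, and let $\lambda$ be invertible.
\begin{enumerate}[(i)]
\item $\Br(\ddC_n,\Gamma)$ has a BMW deformation with $m=h$ if and only if
$|\Gamma|$ is odd.
\item If $|\Gamma|=2$, then every BMW deformation has $m=0$. This applies to the
algebra $\Br(\ddC_n)$ of \cite{CLY} for every $\delta\ne0$.
\end{enumerate}
\end{thm}

Several ingredients come from earlier work. Brauer diagrams with strands marked
by elements of a group, or of an algebra with involution and trace, were studied
by Parvathi and Savithri and by Geetha and Goodman; see \cite{GG}. If $\Gamma$
has no involutions, $\SBr(n,\Gamma)$ is one of their algebras. For
$|\Gamma|=2$, our diagrams are the mirror quotients of \cite{LL}. Proving a
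presentation by comparing stabilizers is the method of \cite{KM,CLY}. For cyclic
groups of odd order our algebras are cyclotomic Brauer algebras, whose
deformations are the cyclotomic BMW algebras \cite{HO,Yu}. Our construction for
general groups of odd order rests on the skein formulas of Jaeger and of Chen
and Reshetikhin \cite{CR}. The BMW type algebras of Z.~Chen \cite{Chen} belong
to a different family of Brauer algebras, so they do not conflict with Theorem
\ref{thm:BMW}.

Section \ref{sec:def} contains the definitions and Section \ref{sec:elem} some
consequences of the relations. Theorem \ref{thm:main} is proved in Section
\ref{sec:phi}, without appeal to the main theorem of \cite{CLY}. The obstruction
in Theorem \ref{thm:BMW} is derived in Section \ref{sec:even}, and the
deformation is built in Section \ref{sec:odd}. Section \ref{sec:further} shows
that the folding theorem of \cite{CLY} fails for an affine diagram, and lists
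what is left open.

The algebra $\Br(\ddC_3)$ shows the obstruction in its simplest form. The
generators $r_0,e_0$ at the node $0$ give three orthogonal idempotents
$$\delta^{-1}e_0,\qquad\tfrac12(1+r_0)-\delta^{-1}e_0,\qquad\tfrac12(1-r_0),$$
which may be thought of as three colours for a strand. In a deformation, $g_1$
has a diagonal entry $\alpha_{ij}$ on two strands of distinct colours $i,j$. The
quadratic relation gives $\alpha_{ij}+\alpha_{ji}=m$. The relations involving
$f_1,f_2$ force $\alpha_{ij}$ and $\alpha_{ji}$ to have the same leading term,
which must then be that of $m/2$. On three strands of distinct colours, the
braid relation gives
$\alpha_{13}\alpha_{21}+\alpha_{12}\alpha_{23}=\alpha_{23}\alpha_{13}$. To
leading order this reads $m^2/2=m^2/4$, so $m=0$.

\section{Definitions}\label{sec:def}
Throughout, $R$ is a commutative ring, $\Gamma$ is a group, and $I$ is the set of
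elements of $\Gamma$ of order exactly two.

\begin{defn}
\emph{Loop parameters} are maps $\theta:\Gamma\to R$ and $\lambda:I\times I\to R$
such that, for all $\gamma,\eta\in\Gamma$ and $s,t\in I$,
$$\theta(\gamma)=\theta(\gamma^{-1})=\theta(\eta\gamma\eta^{-1}),\qquad
\lambda(s,t)=\lambda(t,s)=\lambda(\eta s\eta^{-1},\eta t\eta^{-1}).$$
For finite $\Gamma$, the \emph{standard} loop parameters of $\delta\in R$ are
$\theta(\gamma)=\delta^{[\Gamma:\langle\gamma\rangle]}$ and
$\lambda(s,t)=\delta^{[\Gamma:\langle s,t\rangle]}$.
\end{defn}

Let $D$ be the $R$-algebra with basis $r_0(\gamma)$ $(\gamma\in\Gamma)$ and
$e_0(s,t)$ $(s,t\in I)$, with unit $r_0(1)$, and with products
\begin{gather*}
r_0(\gamma)r_0(\eta)=r_0(\gamma\eta),\qquad
e_0(s,t)e_0(u,v)=\lambda(t,u)\,e_0(s,v),\\
r_0(\gamma)e_0(s,t)r_0(\eta)=e_0(\gamma s\gamma^{-1},\eta^{-1}t\eta).
\end{gather*}
It is associative because $\lambda$ is invariant under conjugation. It has an
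anti-involution $*$ and a linear form $\tr$, given by
$$r_0(\gamma)^*=r_0(\gamma^{-1}),\quad e_0(s,t)^*=e_0(t,s),\quad
\tr\, r_0(\gamma)=\theta(\gamma),\quad \tr\, e_0(s,t)=\lambda(s,t).$$

\begin{defn}\label{df:Br}
The algebra $\Br(\ddC_n,\Gamma)$ is generated by the algebra $D$ and elements
$r_i,e_i$ $(1\le i<n)$, subject to the following relations, where $x,y\in D$ and
$s,t,u,v\in I$.
\begin{gather}
r_i^2=1,\quad r_ie_i=e_ir_i=e_i,\quad e_i^2=\theta(1)e_i\label{R1}\\
r_ir_j=r_jr_i,\quad e_ir_j=r_je_i,\quad e_ie_j=e_je_i\qquad(|i-j|>1)\label{R2}\\
r_ir_jr_i=r_jr_ir_j,\quad r_jr_ie_j=e_ie_j,\quad r_ie_jr_i=r_je_ir_j
\qquad(|i-j|=1)\label{R3}\\
xr_i=r_ix,\quad xe_i=e_ix\qquad(i>1)\label{R4}\\
x(r_1yr_1)=(r_1yr_1)x\label{R5}\\
r_1xe_1=x^*e_1,\quad e_1xr_1=e_1x^*\label{R6}\\
e_1xe_1=\tr(x)e_1\label{R7}\\
r_1e_0(u,v)r_1e_0(s,t)=e_0(s,u)e_1e_0(v,t)\label{R8}
\end{gather}
\end{defn}

\begin{rem}\label{rem:CLY}
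Let $\Gamma=\{1,s\}$ with standard parameters, and put $r_0=r_0(s)$ and
$e_0=e_0(s,s)$. We obtain the relations of \cite[Definition 2.1]{CLY}, together
with $r_1e_0e_1=e_0e_1$ and the two instances of (\ref{R5}) with $y=e_0$. For
invertible $\delta$ these three follow from the others by
\cite[Lemma 4.1]{CLY}. In that case $\Br(\ddC_n,\Gamma)$ is therefore
$\Br(\ddC_n)$ with coefficients in $R$.
\end{rem}

\begin{defn}\label{df:SBr}
A \emph{$\Gamma$-diagram} has a top and a bottom row of $n$ dots. Each dot is
either a \emph{stub}, with a label in $I$, or an end of exactly one
\emph{strand} joining it to another dot. A strand has a label $\gamma\in\Gamma$
when traversed in one direction, and the label $\gamma^{-1}$ in the other.

Let $\SBr(n,\Gamma)$ be the free $R$-module on the $\Gamma$-diagrams. To form a
product, place the first diagram above the second and identify the middle rows.
The label of a path is the product of the labels met along it, in that order.
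The components are treated as follows.
\begin{itemize}
\item A path between two outer dots becomes a strand with the same label.
\item A path with label $\gamma$ from an outer dot to a stub $s$ becomes a stub
$\gamma s\gamma^{-1}$ at that dot.
\item A cycle with label $\gamma$ becomes the factor $\theta(\gamma)$.
\item A path with label $\gamma$ from a stub $s$ to a stub $t$ becomes the
factor $\lambda(s,\gamma t\gamma^{-1})$.
\end{itemize}
Paths of length zero are allowed, and have label $1$.
\end{defn}

By the conditions on $\theta$ and $\lambda$, the factors do not depend on a
direction or a starting point, and do not change if part of a component is
contracted first. Both bracketings of a triple product thus result from applying
the four rules to a stack of three diagrams, so the product is associative.
Reflection in a horizontal line is an anti-involution, denoted $\op$.

\begin{lemma}\label{lm:phi}
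There is a homomorphism $\phi:\Br(\ddC_n,\Gamma)\to\SBr(n,\Gamma)$ with the
following values. The generators $r_i,e_i$ go to the usual Brauer diagrams, with
all labels $1$. The image of $r_0(\gamma)$ is the identity diagram with its first
strand labelled $\gamma$, read downwards. The image of $e_0(s,t)$ is the identity
diagram with its first strand replaced by a top stub $s$ and a bottom stub $t$.
\end{lemma}

\begin{proof}
The products in $D$ are instances of the four rules, (\ref{R1})--(\ref{R3}) are
classical, and the factors in (\ref{R4}) and (\ref{R5}) involve disjoint sets of
strands. On the first two top dots, the image of $xe_1$ has a strand labelled
$\gamma$ from $1$ to $2$ if $x=r_0(\gamma)$, and stubs $s,t$ if $x=e_0(s,t)$.
Interchanging these dots gives the first part of (\ref{R6}), and $\op$ gives the
second. Joining them gives (\ref{R7}). Both sides of (\ref{R8}) have top stubs
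$s,u$ and bottom stubs $t,v$, and no factor occurs.
\end{proof}

\begin{lemma}\label{lm:free}
If a finite group $\Gamma$ acts freely on $X$ with $n$ orbits, then
$\SBr(X,\Gamma)$ is isomorphic to $\SBr(n,\Gamma)$ with the standard parameters of
$\delta$.
\end{lemma}

\begin{proof}
Write the dots of a Brauer diagram on $X$ as pairs $(\eta,p)$, where
$\eta\in\Gamma$ and $p$ is one of the $2n$ orbits of dots. In an invariant
diagram, if $(1,p)$ is joined to $(\gamma,p')$, then $(\eta,p)$ is joined to
$(\eta\gamma,p')$ for all $\eta$. For $p\ne p'$ we record a strand from $p$ to
$p'$ with label $\gamma$. For $p=p'$ we must have $\gamma\in I$, and we record a
stub $\gamma$. This is a bijection onto the $\Gamma$-diagrams, and following
strands in a product gives the first two rules. The loops above a component
without outer dots are permuted transitively by $\Gamma$. One of them has
stabilizer $\langle\gamma\rangle$ in the case of the third rule, and
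$\langle s,\gamma t\gamma^{-1}\rangle$ in the case of the fourth. Their number is
the index of this subgroup.
\end{proof}

For the next definition let $R=\C$, let $\Gamma$ be finite, and put
$\cO=\C[[h]]$ and $B_k=\SBr(k,\Gamma)$. Adding a vertical strand on the right
embeds $B_k$ in $B_{k+1}$. We suppress $\phi$ from the notation.

\begin{defn}\label{df:BMW}
A \emph{BMW deformation} of $B_n$ with parameter $m\in h\cO$ consists of
\begin{enumerate}[(a)]
\item a chain $A_1\subseteq\cdots\subseteq A_n$ of $\cO$-algebras, each free of
finite rank, with isomorphisms $A_k/hA_k\cong B_k$ compatible with the
inclusions;
\item elements $g_i,f_i\in A_{i+1}$ $(1\le i<n)$ which reduce to $r_i,e_i$,
commute with $A_{i-1}$ when $i\ge2$, and satisfy the BMW relations
\begin{gather}
g_i-g_i^{-1}=m(1-f_i),\qquad g_if_i=f_ig_i=lf_i,\qquad f_i^2=\omega f_i,
\label{B1}\\
g_ig_jg_i=g_jg_ig_j,\qquad f_if_jf_i=f_i,\qquad g_ig_jf_i=f_jf_i=f_jg_ig_j
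\label{B2}
\end{gather}
for $|i-j|=1$ and some $l,\omega\in\cO$.
\end{enumerate}
\end{defn}

Thus one may deform Definition \ref{df:Br} in any way at the node $0$ and along
the double bond, provided the ranks are preserved. The case $m=0$ is always
realized by $A_k=B_k[[h]]$.

\section{Elementary properties of $\Br(\ddC_n,\Gamma)$}\label{sec:elem}
The symmetric group $S_n$ maps into $\Br(\ddC_n,\Gamma)$ by $(i,i+1)\mapsto r_i$.
For $x\in D$ and $w\in S_n$ put
$$x^{(w(1))}=wxw^{-1},\qquad e_{w(1)w(2)}=we_1w^{-1}.$$
These elements are well defined and $e_{ij}=e_{ji}$, because $x$ commutes with
$r_2,r_3,\ldots$ and $e_1$ commutes with $r_1,r_3,r_4,\ldots$. The last relation
of (\ref{R3}) shows that $e_{i,i+1}=e_i$.

\begin{lemma}
For distinct indices $i,j,k,l$ and $x,y\in D$, the following equations hold.
\begin{gather}
x^{(i)}y^{(j)}=y^{(j)}x^{(i)},\quad x^{(k)}e_{ij}=e_{ij}x^{(k)},\quad
e_{ij}e_{kl}=e_{kl}e_{ij}\label{E1}\\
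x^{(j)}e_{ij}=x^{*(i)}e_{ij},\quad e_{ij}x^{(j)}=e_{ij}x^{*(i)},\quad
e_{ij}x^{(i)}e_{ij}=\tr(x)e_{ij}\label{E2}\\
(ij)e_{ij}=e_{ij},\quad e_{ij}e_{jk}=(ik)e_{jk},\quad
(ik)(jl)e_{ij}e_{kl}=e_{ij}e_{kl}\label{E3}\\
e_0(s,t)^{(i)}e_0(u,v)^{(j)}=e_0(s,u)^{(i)}\,e_{ij}\,e_0(v,t)^{(i)}\label{E4}\\
e_0(s,t)^{(i)}e_0(u,v)^{(j)}=e_0(s,v)^{(i)}e_0(u,t)^{(j)}(ij)
=(ij)\,e_0(u,t)^{(i)}e_0(s,v)^{(j)}\label{E5}
\end{gather}
\end{lemma}

\begin{proof}
By conjugation we may take $(i,j,k,l)=(1,2,3,4)$, or any other arrangement that
is convenient. Then (\ref{E1}) follows from (\ref{R5}), (\ref{R4}) and
(\ref{R2}), and (\ref{E2}) from (\ref{R1}), (\ref{R6}) and (\ref{R7}). The first
part of (\ref{E3}) is in (\ref{R1}), and the second is
$e_1e_2=r_2r_1e_2=r_2r_1r_2e_2$. Applying the second part twice gives
$$(ik)e_{ij}e_{kl}=e_{jk}e_{ij}e_{kl}=(jl)e_{ij}e_{kl},$$
which is the third. Equation (\ref{E4}) is (\ref{R8}). Multiply it on the right
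by $(ij)$. By (\ref{R6}) this interchanges $v$ and $t$ on the right hand side,
which gives the first equality of (\ref{E5}). The second is a conjugation.
\end{proof}

A \emph{plain diagram} is a classical Brauer diagram on $n$ strands. We view
$w\in S_n$ as the diagram joining the bottom dot $j$ to the top dot $w(j)$. For a
set $M$ of disjoint pairs in $\{1,\ldots,n\}$, put
$e_M=\prod_{\{i,j\}\in M}e_{ij}$. Each plain diagram $d$ equals $\phi(we_M)$ for
some $w$, where $M$ is the set of its horizontal strands at the bottom.

\begin{lemma}\label{lm:plain}
The element $\hat d=we_M$ depends only on $d$. It has the following properties.
\begin{enumerate}[(i)]
\item $\widehat{w'dw''}=w'\hat dw''$ for $w',w''\in S_n$. Moreover,
$e_{ij}\hat d$ is a scalar multiple of $\hat d'$ for some plain diagram $d'$.
\item If $d$ joins the top dot $i$ to the bottom dot $j$, then
$x^{(i)}\hat d=\hat dx^{(j)}$.
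\item If $d$ joins the top dots $i,j$, then $x^{(i)}\hat d=x^{*(j)}\hat d$ and
$e_{ij}x^{(i)}\hat d=\tr(x)\hat d$. If it joins the bottom dots $i,j$, then
$\hat dx^{(i)}=\hat dx^{*(j)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The permutation $w$ is unique up to right multiplication by the group that
preserves $M$ and fixes the unpaired indices. This group is generated by the
elements $(ij)$ and $(ik)(jl)$ with $\{i,j\},\{k,l\}\in M$. By (\ref{E3}), left
multiplication by these fixes $e_M$. So $\hat d$ is well defined, and the first
claim of (i) follows.

Next, $e_{ij}we_M=we_{i'j'}e_M$, where $w(i')=i$ and $w(j')=j$. The product
$e_{i'j'}e_M$ is $\theta(1)e_M$ if $\{i',j'\}\in M$, and it is
$e_{M\cup\{\{i',j'\}\}}$ if $i'$ and $j'$ are both unpaired. Otherwise we may
assume that $\{j',k\}\in M$ with $k\ne i'$, and then it is $(i'k)e_M$ by
(\ref{E3}). This proves (i).

Part (ii) follows from (\ref{E1}). In (iii), $\hat d$ has $e_{ij}$ as a left,
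respectively right, factor, and (\ref{E2}) applies.
\end{proof}

\section{Bijectivity of $\phi$}\label{sec:phi}
A \emph{marked diagram} is a plain diagram $d$ with a basis element of $D$ placed
at one end of each strand. Its \emph{monomial} is $Y\hat dY'$, where $Y$ is the
product of the $x^{(i)}$ over the marks $x$ at top dots $i$, and $Y'$ is the
corresponding product for the bottom. By Lemma \ref{lm:plain}, the monomial does
not change if a mark is moved to the other end of its strand, with $*$ applied
when the strand is horizontal. We identify marked diagrams that differ in this
way.

\begin{prop}\label{prop:span}
The monomials of marked diagrams span $\Br(\ddC_n,\Gamma)$.
\end{prop}

\begin{proof}
Let $T$ be the subalgebra generated by all $x^{(i)}$, and let
$U=\sum_dT\hat dT$. By Lemma \ref{lm:plain}, the factors at the two ends of a
strand can be collected at one end. So $U$ is the span of the monomials. It
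contains $1$ and is stable under left multiplication by $T$ and $S_n$. It remains
to show that $e_{ij}T\hat d\subseteq U$.

By (\ref{E1}) and (\ref{E2}), $e_{ij}T$ is spanned by elements
$Ye_{ij}x^{(i)}$ with $Y\in T$ and $x\in D$. So consider $e_{ij}x^{(i)}\hat d$.
If the top dot $i$ of $d$ is joined to the top dot $j$, this is $\tr(x)\hat d$.
If it is joined to a top dot $k\ne j$, this is $x^{*(k)}e_{ij}\hat d$. If it is
joined to a bottom dot $k$, this is $e_{ij}\hat dx^{(k)}$. In each case the
element lies in $U$, by Lemma \ref{lm:plain}(i).
\end{proof}

Call a strand \emph{broken} if its mark has the form $e_0(s,t)$. The map $\phi$
sends a monomial to a single $\Gamma$-diagram, with coefficient $1$: the marks
$r_0(\gamma)$ become labels, and each broken strand becomes two stubs. A
$\Gamma$-diagram has an even number of stubs, and the marked diagrams above it
correspond to the ways of arranging its stubs in pairs.

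\begin{prop}\label{prop:pairing}
Marked diagrams above the same $\Gamma$-diagram have the same monomial.
\end{prop}

\begin{proof}
We exhibit two changes of the pairing that preserve the monomial.

\smallskip\noindent{\bf Move 1.}
Suppose that two distinct broken strands end at the top dots $i$ and $j$. Place
their marks there. The monomial is $e_0(s,t)^{(i)}e_0(u,v)^{(j)}Y\hat dY'$, where
$Y$ does not involve $i,j$. Here $s,u$ label the stubs at $i,j$, and $t,v$ label
their partners. By (\ref{E5}), the monomial equals
$$e_0(s,v)^{(i)}e_0(u,t)^{(j)}\,Y\,\widehat{(ij)d}\,Y'.$$
This is the monomial of the pairing in which $i$ and $j$ have exchanged partners.
The second equality of (\ref{E5}) gives the same move for two bottom dots.

\smallskip\noindent{\bf Move 2.}
Suppose that there is a broken strand $\{i,j\}$ at the top and a broken strand
$\{k,l\}$ at the bottom. We can write $\hat d=we_{kl}e_{M'}$ with $w(k)=i$ and
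$w(l)=j$. Place the two marks at $i$ and $k$. By (\ref{E1}) and (\ref{E4}),
$$Y\,e_0(s,u)^{(i)}\,we_{kl}e_{M'}\,e_0(v,t)^{(k)}\,Y'
=Y\,e_0(s,t)^{(i)}e_0(u,v)^{(j)}\,we_{M'}\,Y'.$$
The right hand side is the monomial of the pairing that joins the top dots $i,j$
to the bottom dots $k,l$, respectively.

\smallskip
Assume that there are at least as many stubs at the top as at the bottom; the
other case is symmetric. Repeating Move 2, we reach a pairing in which every
bottom stub has a top stub as its partner. The symmetric group on the top stubs
is transitive on such pairings, and a transposition either fixes a pairing or
acts as Move 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:span} and \ref{prop:pairing}, $\phi$ maps a spanning
set bijectively onto a basis. So it is an isomorphism. Let $a_k$ be the number of
ways to equip $k$ dots with labelled stubs and strands. The last dot is either a
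stub or is joined to one of the other $k-1$ dots. This gives the recursion, and
counting by the number $j$ of strands gives the closed formula.

For (ii), let $X_H$ be the set of points with stabilizer exactly $H$. The group
$N_G(H)/H$ acts freely on $X_H$ with $n_H$ orbits. In a $G$-invariant diagram the
two ends of a strand have the same stabilizer, so the diagram restricts to an
invariant diagram on each $X_H$. Conversely, an $N_G(H)$-invariant diagram on
$X_H$ extends uniquely to a $G$-invariant diagram on the union of the
$[G:N_G(H)]$ translates of $X_H$. In a product, each loop on $X_H$ is repeated
once on each translate. Now apply Lemma \ref{lm:free} and part (i).
\end{proof}

\section{Groups of even order}\label{sec:even}
In this section $R=\C$, the group $\Gamma$ has finite even order, and $\lambda$
is invertible. We identify $\Br(\ddC_k,\Gamma)$ with $B_k$.

\begin{lemma}\label{lm:colours}
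The algebra $D$ is semisimple. It has three distinct $*$-stable simple factors
$D_1,D_2,D_3$ that are matrix algebras of odd degree, with $D_2\cong\C$. If
$|\Gamma|=2$, then all three have degree one.
\end{lemma}

\begin{proof}
The $e_0(s,t)$ span a $*$-stable ideal $D_1$. As $\lambda$ is invertible, $D_1$
is a matrix algebra of degree $|I|$, and so $D\cong D_1\times\C\Gamma$. Pairing
elements with their inverses shows that $|I|$ is odd. The factor of $\C\Gamma$
belonging to an irreducible character $\chi$ is $*$-stable exactly when $\chi$ is
real valued. The other characters come in conjugate pairs, and
$\sum\chi(1)^2=|\Gamma|$ is even. So the number of real valued $\chi$ of odd
degree is even. Let $D_2$ belong to the trivial character, and $D_3$ to another
such character.
\end{proof}

From now on $i,j,k$ are distinct elements of $\{1,2,3\}$. Let $\pi_i$ be the unit
of $D_i$, and put $\pi_{ij}=\pi_i^{(1)}\pi_j^{(2)}$ and
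$\pi_{ijk}=\pi_{ij}\pi_k^{(3)}$. The diagram basis shows that $D\otimes D$ and
$D\otimes D\otimes D$ embed in $B_2$ and $B_3$. It also shows that the maps
$x\mapsto xe_1$ on $D$ and $z\mapsto zr_1e_2$ on $D\otimes D$ are injective. For
$z=\sum x\otimes y$ we write $z^{(ab)}=\sum x^{(a)}y^{(b)}$ and
$z^*=\sum x^*\otimes y^*$.

By (\ref{E2}), $\pi_{ij}e_1=e_1\pi_{ij}=0$, and likewise $\pi_{ijk}$ annihilates
$e_2$ on both sides. Hence $\bar c_{ij}=\pi_{ij}+\pi_{ji}$ is central in $B_2$,
and the sum $\bar c$ of the six $\pi_{ijk}$ is central in $B_3$. Since
$B_2=(D\otimes D)+(D\otimes D)r_1+De_1D$, we have
\begin{equation}\label{corners}
\pi_{ij}B_2\pi_{ij}=D_i\otimes D_j,\qquad
(1-\bar c_{ij})\pi_iB_2\pi_j=D_ie_1D_j.
\end{equation}

Suppose that a BMW deformation with $n\ge3$ and $m\ne0$ is given. Only
$A_1\subseteq A_2\subseteq A_3$ will be used. Idempotents lift over $\cO$. A lift
$p\in A_k$ of a central idempotent is central, because $pA_k(1-p)$ and
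$(1-p)A_kp$ are direct summands with zero reduction. Let $p_i\in A_1$,
$c_{ij}\in A_2$ and $c\in A_3$ be the central idempotents of these algebras that
lift $\pi_i$, $\bar c_{ij}$ and $\bar c$. Put $P_{ij}=p_ic_{ij}$ and
$P_{ijk}=cP_{ij}$. These idempotents lift $\pi_{ij}$ and $\pi_{ijk}$. An
idempotent with zero reduction is zero. So the $P_{ij}$ are mutually orthogonal,
and
$$c_{ij}=P_{ij}+P_{ji},\qquad cp_i=P_{ijk}+P_{ikj},\qquad c=\textstyle\sum P_{ijk}.$$

\begin{lemma}\label{lm:f1}
We have $c_{ij}f_1=0$ and $A_2f_1=A_1f_1$.
\end{lemma}

\begin{proof}
The element $z=c_{ij}f_1=f_1c_{ij}$ is divisible by $h$ and satisfies
$z=zf_2z$. So it is divisible by every power of $h$, and is zero.

The $\cO$-module $N=\{z\in A_2\mid zf_2f_1=z\}$ contains $A_2f_1$ and satisfies
$N\cap hA_2=hN$. The reduction of an element of $N$ lies in $B_2\cap B_3e_1$. It
is therefore a combination of diagrams in $B_2$ with a bottom strand labelled
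$1$, and these diagrams span $De_1$. Thus $N=A_1f_1+hN$, and Nakayama's lemma
gives $N=A_1f_1$.
\end{proof}

In particular $c_{ij}g_1^{-1}=c_{ij}(g_1-m)$. Put
$$\alpha_{ij}=P_{ij}g_1P_{ij},\qquad\beta_{ij}=P_{ij}g_1P_{ji},\qquad
\xi_{ij}=(1-c_{ij})p_ig_1^{-1}p_j,$$
so that $p_ig_1^{-1}p_j=\beta_{ij}+\xi_{ij}$. The reduction of $\beta_{ij}$ is
$\pi_{ij}r_1$, while $\alpha_{ij}$ and $\xi_{ij}$ reduce to zero. Let $v\ge1$ be
the largest integer such that $h^v$ divides $m$ and all $\alpha_{ij}$ and
$\xi_{ij}$. For $z$ divisible by $h^v$, we call the reduction $\dot z$ of
$h^{-v}z$ its \emph{leading term}. Put $\mu=\dot m\in\C$. By (\ref{corners}),
$\dot\alpha_{ij}\in D_i\otimes D_j$ and $\dot\xi_{ij}\in D_ie_1D_j$.

The equation $c_{ij}g_1^2=c_{ij}(mg_1+1)$ gives
$\alpha_{ij}\beta_{ij}+\beta_{ij}\alpha_{ji}=m\beta_{ij}$. Taking leading terms
and multiplying on the right by $r_1$, we find
\begin{equation}\label{quad}
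\dot\alpha_{ij}+\dot\alpha_{ji}^{(21)}=\mu\pi_{ij}.
\end{equation}

\begin{lemma}\label{lm:dual}
If $\dot\xi_{ij}=\sum xe_1y$ with $x\in D_i$ and $y\in D_j$, then
$\dot\alpha_{ij}=\sum x^*\otimes y$. Moreover,
$\dot\alpha_{ij}+\dot\alpha_{ij}^*=\mu\pi_{ij}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:f1}, $g_1p_if_1=zf_1$ for some $z\in A_1$. As
$r_1\pi_ie_1=\pi_ie_1$, the element $z$ reduces to $\pi_i$. From (\ref{B2}) we
get $g_1^{-1}f_2=g_2f_1f_2$. Since $g_2$ commutes with $A_1$,
$$g_2g_1p_ig_1^{-1}f_2=g_2g_1g_2p_if_1f_2=g_1g_2g_1p_if_1f_2
=g_1g_2zf_1f_2=g_1zg_1^{-1}f_2.$$
Multiply by $P_{ij}$ on the left and by $p_j$ on the right. The idempotents
$p_i,p_j$ commute with $g_2$, $f_2$ and $z$, and $c_{ij}$ is central in $A_2$. So
we obtain
\begin{equation}\label{key}
P_{ij}g_2\,(\alpha_{ij}\beta_{ij}+p_ig_1\xi_{ij})\,f_2
=\bigl(\alpha_{ij}z\beta_{ij}+\beta_{ij}z(\alpha_{ji}-mP_{ji})\bigr)f_2.
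\end{equation}
Each of the four terms is divisible by $h^v$. The last has leading term zero,
because $P_{ji}z$ is divisible by $h$. So the right hand side has leading term
$\dot\alpha_{ij}r_1e_2$. The first term on the left has leading term
$$\pi_{ij}r_2\dot\alpha_{ij}r_1e_2=\dot\alpha_{ij}^{(13)}\pi_{ij}e_1e_2=0.$$
For the second term on the left, (\ref{R6}), (\ref{R4}) and $r_2e_1e_2=r_1e_2$
give
$$r_2r_1xe_1ye_2=x^*r_2e_1e_2y=x^*r_1e_2y=(x^*\otimes y)r_1e_2.$$
Hence (\ref{key}) yields
$\sum(x^*\otimes y)r_1e_2=\dot\alpha_{ij}r_1e_2$, and the first claim follows.

The opposite algebras of the $A_k$, with their reductions identified with $B_k$
by means of $\op$, form another BMW deformation. Its elements $\alpha_{ji}$ and
$\xi_{ji}$ are our $\alpha_{ji}$ and $\xi_{ij}$. Their leading terms are now
$\dot\alpha_{ji}^*$ and $\sum y^*e_1x^*$. The first claim, applied to this
deformation, gives $\dot\alpha_{ji}^*=\sum y\otimes x^*$. Therefore
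$\dot\alpha_{ji}^{(21)}=\sum x\otimes y^*=\dot\alpha_{ij}^*$, and (\ref{quad})
completes the proof.
\end{proof}

The next identity is a form of the associative Yang--Baxter equation
\cite{Aguiar}.

\begin{lemma}\label{lm:AYBE}
In $D_1\otimes D_2\otimes D_3$ we have
$$\dot\alpha_{13}^{(13)}\,\dot\alpha_{21}^{(21)}
+\dot\alpha_{12}^{(12)}\,\dot\alpha_{23}^{(23)}
=\dot\alpha_{23}^{(23)}\,\dot\alpha_{13}^{(13)}.$$
\end{lemma}

\begin{proof}
Grade $cA_3$ by $S_3$, giving $P_wA_3P_{w'}$ the degree $\sigma$ when the word
$w'$ arises from the word $w$ by the permutation $\sigma$ of places. Put
$s_1=(12)$ and $s_2=(23)$. Since $g_1$ commutes with each $c_{ij}$, we have
$cg_1=\alpha+\beta$ with $\alpha=c\sum\alpha_{ij}$ of degree $1$ and $\beta$ of
degree $s_1$. Since $g_2$ commutes with each $p_i$, we have
$cg_2=\alpha'+\beta'$ with $\alpha'$ of degree $1$ and $\beta'$ of degree $s_2$.
The elements $\beta,\beta'$ reduce to $\bar cr_1,\bar cr_2$, so they are units of
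$cA_3$. The components of degrees $s_1s_2$ and $s_1$ of the braid relation are
$$\beta\beta'\alpha=\alpha'\beta\beta',\qquad
\beta\alpha'\alpha+\alpha\alpha'\beta=\alpha'\beta\alpha'.$$
Put $a=\sum\dot\alpha_{ij}$, so that $\dot\alpha=\bar ca^{(12)}$. By the first
equation, $\alpha'$ is divisible by $h^v$, with leading term
$\bar cr_1r_2a^{(12)}r_2r_1=\bar ca^{(23)}$. Divide the second equation by
$h^{2v}$, reduce it modulo $h$, and multiply on the right by $r_1$. This gives
$$\bar c\,\bigl(a^{(13)}a^{(21)}+a^{(12)}a^{(23)}\bigr)=\bar c\,a^{(23)}a^{(13)}.$$
Now multiply by $\pi_{123}$.
\end{proof}

\begin{prop}\label{prop:even}
A BMW deformation with $n\ge3$ has $m\in h^2\cO$. If $|\Gamma|=2$, it has $m=0$.
\end{prop}

\begin{proof}
Suppose $m\ne0$ and keep the notation above. Put
$b_{ij}=\dot\alpha_{ij}-\frac\mu2\pi_{ij}$. Lemma \ref{lm:dual} says that
$b_{ij}^*=-b_{ij}$. Now $D_i\otimes D_j$ is a matrix algebra of odd degree, and a
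linear anti-automorphism of a matrix algebra preserves determinants. So $b_{ij}$
is singular.

Write $X=b_{12}^{(12)}$, $Y=b_{23}^{(23)}$ and $Z=b_{13}^{(13)}$, as elements of
$D_1\otimes D_2\otimes D_3$. By (\ref{quad}), $\dot\alpha_{21}^{(21)}$ acts there
as $\frac\mu2-X$. So Lemma \ref{lm:AYBE} becomes
$$XY-ZX-YZ+\tfrac14\mu^2=0.$$
Because $D_2\cong\C$, the element $X$ lies in the tensor factor $D_1$, and $Y$
lies in $D_3$. Choose nonzero $u\in D_1$ and $u'\in D_3$ with $Xu=0$ and $u'Y=0$.
Multiply the equation by $u'$ on the left and by $u$ on the right. As $XY=YX$,
the first three terms vanish. We are left with
$\frac14\mu^2\,u\otimes\pi_2\otimes u'=0$, so $\mu=0$. Thus $h^{v+1}$ divides
$m$, and $m\in h^2\cO$.

If $|\Gamma|=2$, then the $D_i$ have dimension one, so every $b_{ij}$ is zero.
Hence every $\dot\alpha_{ij}$ is zero, and by Lemma \ref{lm:dual} so is every
$\dot\xi_{ij}$. Together with $\mu=0$, this contradicts the choice of $v$.
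\end{proof}

\section{Groups of odd order}\label{sec:odd}
Now let $R=\C$ and let $|\Gamma|$ be odd, so that $I$ is empty and
$D=\C\Gamma$. We construct a BMW deformation with $m=h$.

We use two skein categories over $\cO$, each depending on a number
$\delta\in\C$. In both, the unknot has the value $\delta$ and a positive curl has
a value $q\in1+h\cO$.
\begin{itemize}
\item $\cH(\delta)$ is spanned by framed oriented tangles. A positive crossing
minus a negative crossing equals $h$ times the oriented smoothing, and
$q-q^{-1}=h\delta$.
\item $\cK(\delta)$ is spanned by framed unoriented tangles. The crossing $c$
satisfies $c-c^{-1}=h(1-\cu\ca)$ and $c\cu=q^{-1}\cu$, and
$q-q^{-1}=h(\delta-1)$.
\end{itemize}
These are braided categories. Their morphism spaces are free over $\cO$, with a
basis consisting of one descending tangle for each oriented, respectively
unoriented, Brauer diagram \cite{Turaev,MW}. Modulo $h$ they become the oriented
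and unoriented Brauer categories with loop value $\delta$.

Write $\theta=\sum\delta_\chi\chi$, the sum being over the irreducible characters
of $\Gamma$. As $\theta(\gamma)=\theta(\gamma^{-1})$, we have
$\delta_{\bar\chi}=\delta_\chi$. Only the trivial character $\chi_0$ is real
valued, since $|\Gamma|$ is odd. Let $\Xi$ contain one character from each
remaining pair $\{\chi,\bar\chi\}$. Let $\chi_1,\ldots,\chi_N$ be a list in which
each $\chi\in\Xi$ occurs $\chi(1)$ times, and put
$\delta_a=\delta_{\chi_{|a|}}$ for $-N\le a\le N$. Consider
$$\cP=\cK(\delta_0)\otimes\cH(\delta_1)\otimes\cdots\otimes\cH(\delta_N),$$
with the componentwise braiding and with direct sums adjoined. Let $U_0$ be the
generating object of the first factor. For $a>0$, let $U_a$ and $U_{-a}$ be the
two oriented points of the factor $\cH(\delta_a)$. Write $q_a=q_{-a}$ for the
curl value in the factor containing $U_a$. Put $U=\bigoplus_aU_a$, with
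projections $p_a$, and let $c$ be the braiding on $U\otimes U$. We call $a$ the
\emph{colour} of $U_a$.

Define units $\nu_a\in1+h\cO$ by $\nu_0=1$ and $\nu_{a+1}=\nu_aq_aq_{a+1}$ for
$-N\le a<N$. Then $\nu_{-a}=\nu_a^{-1}$. Take the usual cups
$\cu_a:\mathbf 1\to U_a\otimes U_{-a}$ and caps
$\ca_a:U_a\otimes U_{-a}\to\mathbf 1$, and, for $a>0$, multiply $\ca_a$ by
$\nu_a$ and $\cu_{-a}$ by $\nu_a^{-1}$. The zigzag identities still hold, and
\begin{gather}
c\,\cu_a=\nu_aq_a^{-1}\cu_{-a},\qquad \ca_a\,c=\nu_aq_a^{-1}\ca_{-a},\qquad
\ca_a\cu_a=\nu_a\delta_a,\label{S1}\\
c-c^{-1}=h\sum_a(p_a\otimes p_a-\cu_{-a}\ca_a).\label{S2}
\end{gather}
Put $\cu=\sum\cu_a$, $\ca=\sum\ca_a$ and $f=\cu\ca$. Further put
$$L=\sum_{a<b}p_a\otimes p_b,\quad \bar L=\sum_{a>b}p_a\otimes p_b,\quad
F=\sum_{a+b<0}\cu_b\ca_a,\quad \bar F=\sum_{a+b>0}\cu_b\ca_a,$$
$$g=c+h(L-F),\qquad \bar g=c^{-1}-h(\bar L-\bar F).$$
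This is a multicoloured form of the formulas in \cite{CR}. We verify the
relations directly. A subscript $i$ indicates action on the tensor factors $i$
and $i+1$.

\begin{prop}\label{prop:skein}
We have $\bar g=g^{-1}$, and the $g_i,f_i$ satisfy (\ref{B1}) and (\ref{B2}) with
$m=h$.
\end{prop}

\begin{proof}
\noindent{\bf Step 1: the skein relation and the curl.}
By (\ref{S2}), $g-\bar g=h(1-f)$. Also $f^2=\omega f$ with
$\omega=\sum\nu_a\delta_a$. Let $[\,\cdot\,]$ be $1$ or $0$ according as the
enclosed statement is true or false. By (\ref{S1}), the coefficient of $\cu_{-a}$
in $g\cu$, and that of $\ca_{-a}$ in $\ca g$, is
$$l_a=\nu_aq_a^{-1}+h[a>0]-h\sum_{b<a}\nu_b\delta_b.$$
Since $h\nu_a\delta_a=\nu_a(q_a-q_a^{-1})+h[a=0]$, we find
$l_{a+1}-l_a=\nu_{a+1}q_{a+1}^{-1}-\nu_aq_a=0$. So $l=l_a$ is independent of $a$,
and $gf=fg=lf$. It follows that $g$ commutes with $\bar g$.

\smallskip\noindent{\bf Step 2: cups and caps.}
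The zigzag identities give $f_if_jf_i=f_i$ for $|i-j|=1$. Consider the equations
$$(\ca\otimes1)(1\otimes x)=(1\otimes\ca)(x'\otimes1),\qquad
(1\otimes x)(\cu\otimes1)=(x'\otimes1)(1\otimes\cu).$$
They hold for $(x,x')=(c^{\pm1},c^{\mp1})$ by naturality of the braiding. The
first holds for the pairs $(p_a\otimes p_b,\cu_b\ca_{-a})$ and
$(\cu_b\ca_a,p_{-b}\otimes p_a)$. The second holds for the pairs
$(p_a\otimes p_b,\cu_{-a}\ca_b)$ and $(\cu_b\ca_a,p_{-a}\otimes p_b)$. Summing,
we see that both hold for $(L,\bar F)$, $(F,\bar L)$ and the reversed pairs.
Hence both hold when $(x,x')$ is $(g,\bar g)$ or $(\bar g,g)$. For these two
pairs and $|i-j|=1$ we deduce
\begin{equation}\label{slide}
f_ix_j=f_if_jx'_i,\qquad x_jf_i=x'_if_jf_i.
\end{equation}

\smallskip\noindent{\bf Step 3: invertibility.}
Follow a strand from input $1$ to output $2$, or from input $2$ to output $1$.
The morphisms $c^{\pm1}$ preserve its colour. Every term of $g-c$ strictly raises
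the colour along the first route and strictly lowers it along the second. Every
term of $\bar g-c^{-1}$ does the opposite.

Consider the component of $\bar gg-1=g\bar g-1$ in which the first input has
colour $a$ and the first output has colour $b$. In $\bar gg$ the colour cannot
decrease along this strand. So the component vanishes for $b<a$, and for $b=a$ it
is a component of $c^{-1}c-1=0$. In $g\bar g$ the colour cannot increase, so the
component also vanishes for $b>a$. Thus $\bar g=g^{-1}$, and (\ref{slide}) gives
$g_ig_jf_i=f_jf_i=f_jg_ig_j$.

\smallskip\noindent{\bf Step 4: the braid relation.}
Put
$$T=g_1g_2g_1-g_2g_1g_2,\quad T'=g_1g_2\bar g_1-\bar g_2g_1g_2,\quad
T''=g_1\bar g_2\bar g_1-\bar g_2\bar g_1g_2.$$
By Step 1,
$$T-T'=h(f_2g_1g_2-g_1g_2f_1),\qquad
T'-T''=h(\bar g_2f_1g_2-g_1f_2\bar g_1).$$
The first difference is zero by Step 3. The second is zero because (\ref{slide})
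gives $\bar g_2f_1g_2=g_1f_2f_1f_2\bar g_1=g_1f_2\bar g_1$. So $T=T''$.

Consider the component in which the first input has colour $a$ and the third
output has colour $b$. In both terms of $T$, this strand passes through $g_2g_1$.
So the component vanishes for $b<a$. For $b=a$ it is a component of
$g_1c_2c_1-c_2c_1g_2$, which is zero by naturality of the braiding. In both terms
of $T''$, the strand passes through $\bar g_2\bar g_1$, so the component vanishes
for $b>a$. Hence $T=0$.
\end{proof}

\begin{prop}\label{prop:odd}
If $|\Gamma|$ is odd, then $B_n$ has a BMW deformation with $m=h$, for every $n$
and every $\theta$.
\end{prop}

\begin{proof}
Let $\cQ=\cK(\delta_0)\otimes\bigotimes_{\chi\in\Xi}\cH(\delta_\chi)$, with direct
sums adjoined. The tensor product functor of a braided category is strong
monoidal, and it is symmetric monoidal when the category is symmetric \cite{JS}.
Tensoring together the factors of $\cP$ that belong to the same $\chi$ therefore
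gives a strong monoidal functor $\cP\to\cQ$, which is symmetric modulo $h$. The
image of $U$ is
$$V=U_0\oplus\bigoplus_{\chi\in\Xi}(W_\chi\oplus W_\chi^*)^{\oplus\chi(1)},$$
where $W_\chi$ generates $\cH(\delta_\chi)$. Put $A_k=\End(V^{\otimes k})$. This
algebra is free over $\cO$, and it maps to $A_{k+1}$ by $z\mapsto z\otimes1$. The
images of $g_i,f_i$ lie in $A_{i+1}$ and commute with $A_{i-1}$. They satisfy the
BMW relations by Proposition \ref{prop:skein}.

It remains to identify the reductions, so we work modulo $h$. There $g$ is the
symmetry of $V\otimes V$, and $\cu,\ca$ are sums of the usual cups and caps. The
algebra $\End(V)$ is $\C\times\prod_{\chi\in\Xi}(M_{\chi(1)}(\C)\times
M_{\chi(1)}(\C))$. Let $\rho_\chi$ be a matrix representation with character
$\chi$. Then
$$\gamma\longmapsto\bigl(1,\ (\rho_\chi(\gamma),\rho_\chi(\gamma^{-1})^{\top})_{\chi\in\Xi}\bigr)$$
defines an isomorphism $D\to\End(V)$. Under it, transposition with respect to
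$\ca$ corresponds to $*$, and the categorical trace of $\gamma$ is
$$\delta_0+\sum_{\chi\in\Xi}\delta_\chi\bigl(\chi(\gamma)+\bar\chi(\gamma)\bigr)
=\theta(\gamma).$$
So the relations of Definition \ref{df:Br} hold. By Theorem \ref{thm:main} we get
homomorphisms $B_k\to A_k/hA_k$, compatible with the passage from $k$ to $k+1$.

A basis element of $A_k/hA_k$ is given by a summand of $V$ at each of the $2k$
dots and a matching of the dots that respects types and orientations. This is the
same as a plain diagram with a matrix unit of $\End(V)$ on each strand. Hence
$B_k\to A_k/hA_k$ is surjective, and both sides have dimension $|\Gamma|^k$ times
the number of plain diagrams. So it is an isomorphism. Finally,
$A_k\to A_{k+1}$ is injective, being a map of free modules that is injective
modulo $h$.
\end{proof}

Propositions \ref{prop:even} and \ref{prop:odd}, together with Remark
\ref{rem:CLY}, prove Theorem \ref{thm:BMW}.

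\section{Further properties}\label{sec:further}
Crisp's theorem for Artin monoids is not confined to spherical diagrams, and one
may ask whether the same is true of the theorem of \cite{CLY}. The diagram
algebra of an infinite group gives a negative answer.

Let $\tilde\ddA_3$ be the cycle with nodes $0,1,2,3$. Let $\Br(\tilde\ddA_3)$ be
its Brauer algebra over $\Z[\delta^{\pm1}]$ in the sense of \cite{CFW}, with
generators $R_i,E_i$. Interchanging $1$ and $3$ folds the cycle to
$\tilde\ddC_2$. Accordingly, let $\Br(\tilde\ddC_2)$ be generated by $r_i,e_i$
$(i=0,1,2)$ with the following relations. Each of the pairs of nodes $(0,1)$ and
$(2,1)$ satisfies the relations of $\Br(\ddC_2)$, with $e_1^2=\delta^2e_1$, and
$r_0,e_0$ commute with $r_2,e_2$. Applying \cite{CLY} to the two paths $1,0,3$
and $1,2,3$, we get a homomorphism $\psi:\Br(\tilde\ddC_2)\to\Br(\tilde\ddA_3)$
with
$$r_1\mapsto R_1R_3,\quad e_1\mapsto E_1E_3,\quad r_i\mapsto R_i,\quad
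e_i\mapsto E_i\qquad(i=0,2).$$

\begin{prop}
The homomorphism $\psi$ is not injective.
\end{prop}

\begin{proof}
The relation $E_1R_0R_2E_1=E_1E_0E_2E_1$ holds by \cite[Lemma 3.1]{CFW}. So
$e_1r_0r_2e_1$ and $e_1e_0e_2e_1$ have the same image under $\psi$. We show that
they are distinct.

Let $\Gamma$ be the infinite dihedral group, generated by involutions $s,t$. Take
$\theta(1)=\delta^2$ and $\theta(\gamma)=\delta$ for $\gamma\ne1$, and let
$\lambda$ be $\delta$ times the identity matrix. By Definition \ref{df:Br}, there
is a homomorphism $\Br(\tilde\ddC_2)\to\Br(\ddC_2,\Gamma)$ that fixes $r_1,e_1$
and sends $r_0,e_0,r_2,e_2$ to
$$r_0(s),\qquad e_0(s,s),\qquad r_1r_0(t)r_1,\qquad r_1e_0(t,t)r_1.$$
By (\ref{R6}) and (\ref{R7}), it sends the first element to
$\theta(st)e_1=\delta e_1$ and the second to $\lambda(s,t)^2e_1=0$. Finally,
$\delta e_1\ne0$ by Lemma \ref{lm:phi}.
\end{proof}

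We end with the limits of Theorem \ref{thm:BMW}. For standard parameters, the
diagonal entries of $\lambda$ have a larger degree in $\delta$ than all other
entries. So $\lambda$ is invertible for all but finitely many $\delta$, and the
theorem applies to these. We make no claim when $\lambda$ is singular. For groups
of even order greater than two, Proposition \ref{prop:even} does not exclude a
deformation whose parameter $m$ is a nonzero multiple of $h^2$. Neither
restriction affects the algebras $\Br(\ddC_n)$ of \cite{CLY}, where $\delta$ is
invertible.

\end{document}
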